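\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\pf}{\noindent{\bf Proof}.\ }
\newcommand{\fin}{\hfill$\Box$\smallskip}

\begin{document}

\centerline{\bf THE STEIN REDUCTION OF PSEUDOCONVEX DOMAINS}
\centerline{\bf IN COMPLEX HOMOGENEOUS SPACES}

\vskip10pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
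\end{center}

\section{Introduction}

In \cite{KLY} Kim, Levenberg and Yamaguchi used Robin functions to study a smoothly bounded pseudoconvex domain $D\Subset M$ in a complex homogeneous space $M=G/H$. Their main result (Theorems 6.3 and 6.4 there) has two parts. If $D$ is not Stein, then it is foliated by relatively compact complex leaves of positive dimension. If, in addition, {\it the leaves are closed}, then they are the fibers of a holomorphic map of $D$ onto a Stein manifold. The additional hypothesis already fails for Grauert's domain in a complex torus. In this paper we remove it.

We call a complex manifold {\it pseudoconvex} if it has a continuous plurisubharmonic exhaustion function. Following Hirschowitz \cite{H1}, we call it {\it infinitesimally homogeneous} if its global holomorphic vector fields span every tangent space. Every domain in, or spread over, a complex homogeneous space has the latter property. Hirschowitz \cite{H2} proved that a manifold with both properties is Stein unless a vector field has a nonconstant, relatively compact complex integral curve. Using his method, Gilligan, Miebach and Oeljeklaus \cite{GMO} extended both parts of the theorem of \cite{KLY} to all pseudoconvex domains spread over $G/H$, again with closed leaves in the second part. Sibony \cite{S} constructed the foliation for domains in infinitesimally homogeneous manifolds.

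For non-closed leaves, the earlier results on a Stein quotient that we know of concern the case where $D$ is the whole space $G/H$. Solvable and reductive groups $G$ were treated in \cite{GMO}, and general $G$ recently by Gilligan \cite{G2}, superseding \cite{G1}. These arguments rest on the structure theory of a group acting transitively on $D$. A domain in $G/H$ usually has no such group. Our main theorem needs none.

\begin{theorem}\label{main}
Let $D$ be a connected, pseudoconvex, infinitesimally homogeneous manifold of dimension $n$. Then there are integers $q,k\ge0$ for which the following hold.
\begin{enumerate}
\item $D$ has a nonsingular holomorphic foliation by relatively compact leaves of dimension $q$, and every relatively compact entire curve lies in a leaf. The closures of the leaves are the fibers of a smooth fiber bundle $p:D\to B$ whose fiber $F$ is a compact manifold of real dimension $2q+k$. Two points lie in the same closure if and only if no smooth plurisubharmonic function on $D$ separates them.
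\item There is a holomorphic submersion $\pi$ of $D$ onto a Stein manifold $D_0$ of dimension $n-q-k$, with connected fibers on which all holomorphic functions are constant. In particular $\OO(D)=\pi^*\OO(D_0)$. Each fiber of $\pi$ is a union of closures of leaves and is diffeomorphic to $F\times\R^k$.
\item $D$ has a smooth plurisubharmonic exhaustion function whose Levi form has rank $n-q$ everywhere. For every coherent sheaf $\mathcal S$ and every $j>q$ we have $H^j(D,\mathcal S)=0$, while $H^q(D,\Omega^q)\ne0$.
\end{enumerate}
\end{theorem}

Thus $D$ is Stein exactly when $q=0$, and it is holomorphically convex exactly when $k=0$, which is the case of closed leaves. By 3., the converse of the Andreotti--Grauert vanishing theorem holds for these manifolds. We also obtain the following:
\begin{enumerate}
\item The conclusions of Theorem \ref{main} for every locally Stein domain $D$ in a homogeneous space $M$, with arbitrary boundary, provided that either $D\Subset M$ or $M$ is pseudoconvex (Appendix A).
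\item A description of the closures of the leaves as orbits of real subgroups of $G$, with a converse. This gives a necessary and sufficient condition on $G/H$ for all its proper, relatively compact, locally Stein domains to be Stein (section 6).
\item The structure of all locally Stein domains in complex Lie groups, and a noncompact pseudoconvex homogeneous space of a semisimple group with only constant holomorphic functions (section 7).
\end{enumerate}

In section 2 we construct the foliation. This material goes back to \cite{H2}, \cite{KLY}, \cite{GMO} and \cite{S}; we give proofs because we need it in a precise form. In section 3 we study the closures of the leaves by means of basic functions, as in Molino's theory of transversally complete foliations \cite{M}. The complex spans of the tangent spaces of the closures define a second holomorphic foliation.

The main point comes in section 4. Along this second foliation every critical point of the exhaustion function is a minimum, nondegenerate modulo the closures. A gradient flow then shows that the set of minima, modulo the closures, is the space of leaves, and we check that it is Stein. This is a minimum principle in the tradition of Kiselman \cite{Ki} and Loeb \cite{L}. The idea of working on the critical set, which is the zero set of a moment map, is taken from Heinzner \cite{He}. In section 5 we compute the cohomological dimension.

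\section{The Levi foliation.}

In sections 2--5, $D$ is as in Theorem \ref{main}. We write $TD$ for the real tangent bundle and $J$ for the complex structure. We identify a holomorphic vector field with the real vector field having the same flow in real time. The Levi form of a smooth real function $u$ is $\LL_u(v)=\sum u_{a\bar b}v_a\bar v_b$. At a critical point of $u$, with real Hessian $Q$,
\begin{equation}\label{hess}
4\LL_u(v)=Q(v,v)+Q(Jv,Jv).
\end{equation}

Given a compact set $K\subset D$, choose global holomorphic vector fields $\xi_1,\dots,\xi_m$ spanning the tangent spaces along $K$. Any prescribed fields may be included among them. For small $t\in\C^m$ let $\Phi_t$ be the time-one flow of $\sum t_j\xi_j$. For $z$ near $K$, the point $\Phi_t(z)$ is holomorphic in $(t,z)$, the map $\Phi_t$ has inverse $\Phi_{-t}$, and $t\mapsto\Phi_t(z)$ is a submersion. For a continuous function $u$ put
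\begin{equation}\label{avg}
u_\varepsilon(z)=\int u(\Phi_t(z))\,\kappa_\varepsilon(t)\,dV(t),
\end{equation}
where $\kappa_\varepsilon\geq0$ is smooth, has integral $1$ and is supported in $\{|t|<\varepsilon\}$. Integration along the fibers of the submersion $(t,z)\mapsto(\Phi_t(z),z)$ expresses $u_\varepsilon$ as the integral of $u$ against a smooth kernel. Hence $u_\varepsilon$ is smooth near $K$. It tends to $u$ uniformly on $K$, and it is plurisubharmonic if $u$ is.

We call a family of real subspaces $W_z\subset T_zD$, $z\in D$, {\it invariant} if it is preserved by the local flows of all global holomorphic vector fields. It suffices to check this for small times, uniformly on compact sets.

\begin{lemma}\label{inv}
An invariant family $W$ is a smooth subbundle of $TD$. If the $W_z$ are complex subspaces, then $W$ is a holomorphic subbundle. In that case, if $\xi$ is a global holomorphic vector field with $\xi(z)\in W_z$, the complex integral curve of $\xi$ through $z$ is everywhere tangent to $W$.
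\end{lemma}

\pf Choose $\xi_1,\dots,\xi_n$ forming a basis at $z_0$. Then $t\mapsto\Phi_t(z_0)$ is a holomorphic chart, and $d\Phi_t$ carries a basis of $W_{z_0}$ to a frame of $W$ which is holomorphic in $t$. The last assertion holds because the complex flow of $\xi$ preserves both $\xi$ and $W$. \fin

Let $\PP$ be the set of smooth plurisubharmonic functions on $D$. It contains an exhaustion function $\varphi_0$, by Proposition \ref{smooth} in Appendix A. Define the complex subspaces
$$N_z:=\{v\in T_zD:\ \LL_u(v)=0\ \hbox{ for all } u\in\PP\}.$$
Since $\LL_{e^u}=e^u(\LL_u+|\partial u|^2)$, the differential of every $u\in\PP$ vanishes on $N$.

\begin{proposition}\label{fol}
$N$ is an invariant, integrable holomorphic subbundle of $TD$, of rank $q$, say. Moreover:
\begin{enumerate}
\item there is an exhaustion function $\varphi\in\PP$ such that the null space of $\LL_\varphi$ is exactly $N$ at every point;
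\item the leaves of $N$ are relatively compact, and every relatively compact entire curve lies in a leaf;
\item any two points of a leaf are joined by a finite chain of entire curves in that leaf.
\end{enumerate}
\end{proposition}

\pf Let $u$ be smooth and plurisubharmonic on $\{\varphi_0<c+2\}$. For large $A$, the regularized maximum of $u$ and $A(\varphi_0-c-\frac12)$ equals the first function on $\{\varphi_0\le c\}$ and the second near $\{\varphi_0=c+1\}$. So $u$ agrees on $\{\varphi_0\le c\}$ with an element of $\PP$. Apply this to $u\circ f$, where $u\in\PP$ and $f$ is the flow of a global holomorphic vector field for a small time. We obtain $df(N_z)\subset N_{f(z)}$ when $\varphi_0(z)<c$. The same applies to $f^{-1}$. Hence $N$ is invariant, and it is a holomorphic subbundle by Lemma \ref{inv}.

For each $z$, some finite sum of functions $e^u$, $u\in\PP$, has Levi form with null space $N_z$ at $z$. By semicontinuity of the rank, its null space is $N$ near $z$. Countably many such sums $u_j$ serve for all of $D$. If $\varepsilon_j>0$ decrease fast enough, then $\varphi=\varphi_0+\sum\varepsilon_ju_j$ satisfies 1. Now $N$ is the kernel of the closed form $i\partial\dbar\varphi$, so it is integrable.

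The function $\varphi$ is constant on the leaves, which are therefore relatively compact. By Liouville's theorem, each $u\in\PP$ is constant on a relatively compact entire curve. Such a curve is thus tangent to $N$. This proves 2.

If $\xi(z)\in N_z$, then by Lemma \ref{inv} the complex integral curve of $\xi$ through $z$ stays in the leaf. It remains in a compact set, so it is entire. Choose $\xi_1,\dots,\xi_q$ whose values form a basis of $N_z$. The points $\Phi_t(z)$, for small $t\in\C^q$, fill a neighborhood of $z$ in the leaf, and each is joined to $z$ by such a curve. Since the leaf is connected, 3. follows. \fin

We fix $\varphi$ from now on. The word {\it leaf}, without qualification, means a leaf of $N$.

\section{Closures of the leaves.}

Let $F_z$ be the closure of the leaf through $z$. It is compact and connected, and $\varphi$ is constant on it. Given $c$, construct $\Phi_t$ for $K=\{\varphi\le c+1\}$. For small $t$, both $\Phi_t$ and its inverse map the leaves in $K$ into leaves. Hence
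\begin{equation}\label{move}
F_{\Phi_t(z)}=\Phi_t(F_z)\qquad\hbox{if }\varphi(z)\le c .
\end{equation}
Fix a Riemannian metric on $D$. By (\ref{move}), and since $t\mapsto\Phi_t(z)$ is an open map, $F_z$ depends continuously on $z$ in the Hausdorff distance. If $z'\in F_z$, then $z'$ is a limit of points $z_j$ with $F_{z_j}=F_z$, so $F_{z'}=F_z$. Thus the closures of the leaves form a partition of $D$.

Call a smooth real function on $D$ {\it basic} if it is constant on every leaf, and put
$$E_z:=\{v\in T_zD:\ dh(v)=0\ \hbox{ for all basic } h\}\ \supset N_z .$$

\begin{proposition}\label{clos}
$E$ is an invariant subbundle of $TD$, of real rank $2q+k$, say. The set $B$ of closures of leaves is a smooth manifold, and the projection $p:D\to B$ is a proper smooth fiber bundle with $\ker dp=E$. The functions in $\PP$ separate the fibers of $p$.
\end{proposition}

\pf A smooth function on $\{\varphi<c\}$ which is constant on the leaves becomes basic when multiplied by a suitable cut-off function $\theta(\varphi)$. We use this twice.

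First, if $h$ is basic, then $h\circ\Phi_t$ is constant on the leaves in $\{\varphi<c\}$ by (\ref{move}). It follows that $E$ is invariant. So $E$ is a subbundle, of corank $d$, say.

Next suppose that $F_{z_0}\ne F_{z_1}$. The function $h(z)={\rm dist}(z_0,F_z)$ is continuous and constant on the leaves, and $h(z_0)=0<h(z_1)$. Its averages (\ref{avg}) are smooth and, by (\ref{move}), constant on the leaves. Hence compactly supported basic functions separate the closures.

Given $z_0$, choose basic functions $h_1,\dots,h_d$ with independent differentials at $z_0$. Choose a neighborhood $V$ of $z_0$ on which ${\bf h}=(h_1,\dots,h_d)$ is a submersion with connected fibers. On $V$ we have $\ker d{\bf h}=E$, so every basic function is a smooth function of ${\bf h}$ there. By the separation property, the fibers of ${\bf h}|_V$ are exactly the nonempty sets $F_z\cap V$.

Give $B$ the quotient topology. It is Hausdorff by the separation property, and $p$ is open by the continuity of $z\mapsto F_z$. The map ${\bf h}$ induces a homeomorphism of $p(V)$ onto ${\bf h}(V)\subset\R^d$. These charts make $B$ a smooth manifold and $p$ a submersion with $\ker dp=E$. Since the exhaustion function $\varphi$ descends to $B$, the map $p$ is proper. By Ehresmann's theorem it is a fiber bundle.

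Finally, let $h$ be basic with compact support. In a holomorphic foliation chart $h$ depends only on the transverse coordinates. So $\LL_h$ is a Hermitian form on $TD/N$, where $\LL_\varphi$ is positive definite. Thus $h+A\varphi\in\PP$ for large $A$. If $h$ separates two closures, then so does $\varphi$ or $h+A\varphi$. \fin

This completes the proof of 1. in Theorem \ref{main}. We now pass to the complex span of $E$.

\begin{lemma}\label{span}
We have $E\cap JE=N$. The family $P:=E+JE$ is an integrable holomorphic subbundle of $TD$ of rank $q+k$.
\end{lemma}

\pf Both $E\cap JE$ and $P$ are invariant families of complex subspaces, so Lemma \ref{inv} applies to them. Clearly $N\subset E\cap JE$. Let $v\in E_z\cap JE_z$, and choose $\xi$ with $\xi(z)=v$. The complex integral curve of $\xi$ through $z$ is tangent to $E$, so $\varphi$ is constant on it. Hence $\LL_\varphi(v)=0$ and $v\in N_z$. It follows that $P$ has real rank $2(2q+k)-2q=2(q+k)$.

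For sections $a,b$ of $P$, the class of $[a,b]$ in $TD/P$ is tensorial in $a$ and $b$. Evaluating on holomorphic local sections, we see that this tensor is complex bilinear. It vanishes on $E\times E$ because $E$ is integrable. Hence it vanishes on $P\times P$. \fin

\section{The Stein reduction.}

We prove 2. in Theorem \ref{main} by showing that the leaves of $P$ are the fibers of the required map $\pi$. The proof is divided into six steps.

\smallskip
{\it $1^{st}$ step. There is an integrable subbundle $P'\subset TB$ of real rank $k$ such that the leaves of $P$ are the inverse images under $p$ of the leaves of $P'$.}

\smallskip
Since $E\subset P$, the local first integrals of $P$ are locally functions of $p$. Hence the subspace $dp(P_z)\subset T_{p(z)}B$ is locally constant as $z$ moves in a fiber of $p$. The fibers are connected, so these subspaces define a subbundle $P'$, and the same first integrals show that it is integrable. We have $P=(dp)^{-1}(P')$. The assertion on leaves follows because $p$ is a fiber bundle with connected fibers. \fin

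Write $\varphi=\varphi'\circ p$. Then $\varphi'$ is a smooth exhaustion function on $B$. Define the closed set
$$Y:=\{b\in B:\ d\varphi'=0\hbox{ on }P'_b\}.$$

{\it $2^{nd}$ step. At each $b\in Y$, the restriction of $\varphi'$ to the leaf of $P'$ through $b$ has positive definite Hessian.}

\smallskip
Let $Q'$ be this Hessian and let $z\in p^{-1}(b)$. The leaf of $P$ through $z$ is a complex manifold. On it $\varphi$ has a critical point at $z$, with Hessian $Q=p^*Q'$. In particular $Q(v,v)=0$ for $v\in E_z$. Every nonzero vector of $P'_b$ has the form $dp(Jv)$ with $v\in E_z\setminus N_z$. By (\ref{hess}),
$$Q'(dp(Jv),dp(Jv))=Q(Jv,Jv)+Q(v,v)=4\LL_\varphi(v)>0 .$$
\fin

By the implicit function theorem, $Y$ is a closed submanifold of $B$ of codimension $k$, transverse to $P'$.

\smallskip
{\it $3^{rd}$ step. There is a smooth submersion $r:B\to Y$, equal to the identity on $Y$, whose fibers are the leaves of $P'$. Moreover $\varphi'\circ r\le\varphi'$, and each fiber is diffeomorphic to $\R^k$.}

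\smallskip
For $k=0$ we take $r$ to be the identity, so let $k>0$. Choose a Riemannian metric on $B$, and let $X$ be minus the gradient of $\varphi'$ along the leaves of $P'$. The zero set of $X$ is $Y$, and $X\varphi'=-|X|^2$. Since $\varphi'$ is an exhaustion function, the flow $f_s$ of $X$ exists for all $s\ge0$ and each forward orbit is relatively compact. Since $\varphi'$ is bounded below, the closure of each forward orbit meets $Y$.

Near a point of $Y$ take a foliation chart $(x,y)$, with $x\in\R^k$, in which the plaques are $\{y={\rm const}\}$ and $Y=\{x=0\}$. Put $e(x,y)=\varphi'(x,y)-\varphi'(0,y)$. By the $2^{nd}$ step there are $a,c>0$ such that, for $|x|\le a$ and $|y|<a$,
$$e(x,y)\ge c|x|^2,\qquad \partial e/\partial x\ne0\ \hbox{ if } x\ne0 .$$
Let $U=\{|x|<a,\ |y|<a,\ e<ca^2\}$. Along an orbit starting in $U$, the coordinate $y$ is constant and $e$ decreases. So the orbit never reaches $|x|=a$. It has $(0,y)$ in its closure, whence $e\to0$ and the orbit converges to $(0,y)$.

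Every orbit enters one of these sets $U$. Therefore $r(b):=\lim_{s\to\infty}f_s(b)$ exists, belongs to $Y$, and lies in the same leaf of $P'$ as $b$. On the open set $f_s^{-1}(U)$, the map $r$ is $f_s$ followed by $(x,y)\mapsto(0,y)$. Since $X$ is tangent to $P'$, the local diffeomorphism $f_s$ preserves $P'$. Thus $r$ is a smooth submersion with $\ker dr=P'$. In particular $r$ is constant on each leaf of $P'$. As $b$ and $r(b)$ lie in the same leaf, the fibers of $r$ are exactly these leaves.

The inequality $\varphi'\circ r\le\varphi'$ is clear. On a fiber of $r$, the function $\varphi'$ is an exhaustion function with just one critical point, a nondegenerate minimum. By Morse theory the fiber is diffeomorphic to $\R^k$. \fin

Put $\pi:=r\circ p:D\to Y$. It is a smooth surjective submersion whose fibers are the leaves of $P$. Each fiber is a bundle over $\R^k$ with fiber $F$, hence is diffeomorphic to $F\times\R^k$.

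\smallskip
{\it $4^{th}$ step. $Y$ has a complex structure of dimension $n-q-k$ for which $\pi$ is holomorphic.}

\smallskip
The transverse coordinates of a small holomorphic foliation chart $V$ for $P$ descend to a chart on $\pi(V)$. Suppose that $y\in\pi(V)\cap\pi(V')$. Since $\pi^{-1}(y)$ is connected, we can pass from $V$ to $V'$ by a finite chain of foliation charts, consecutive ones overlapping at a point of $\pi^{-1}(y)$. Near $y$ the change of charts is then a composition of transverse transition maps of $P$, and these are holomorphic. \fin

We write $D_0$ for $Y$ with this complex structure.

\smallskip
{\it $5^{th}$ step. $D_0$ is Stein.}

\smallskip
The function $\psi:=\varphi'|_Y$ is a smooth exhaustion function, because $Y$ is closed in $B$. By Grauert's theorem \cite{Gr}, it suffices to prove that $\psi$ is strictly plurisubharmonic.

Let $C=p^{-1}(Y)$, a submanifold of $D$ of real codimension $k$. Given $y\in Y$, choose $z\in p^{-1}(y)$ and put $W=T_zC\cap JT_zC$. Then $\dim_\C W\ge n-k$. Since $Y$ is transverse to $P'$ and of complementary dimension, $T_zC\cap P_z=E_z$. By Lemma \ref{span},
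$$W\cap\ker d\pi=W\cap P_z=E_z\cap JE_z=N_z .$$
Hence $d\pi(W)$ has dimension at least $n-k-q$; that is, $d\pi(W)=T_yD_0$.

By the $3^{rd}$ step, the function $\varphi-\psi\circ\pi$ is nonnegative and vanishes on $C$. So it has a critical point at $z$, and its Hessian vanishes on $T_zC$. By (\ref{hess}) its Levi form vanishes on $W$. Thus
$$\LL_\psi(d\pi(v))=\LL_\varphi(v),\qquad v\in W .$$
If $d\pi(v)\ne0$, then $v\notin N_z$ and the right side is positive. \fin

{\it $6^{th}$ step. Every holomorphic function $f$ on a fiber $S$ of $\pi$ is constant.}

\smallskip
For $z\in S$ we have $F_z\subset S$, so $f$ is bounded on the leaf through $z$. By 3. in Proposition \ref{fol} and Liouville's theorem, $f$ is constant on this leaf, and hence on $F_z$. Therefore $df=0$ on $E$. Since $df$ is complex linear, it vanishes on $E+JE=TS$. As $S$ is connected, $f$ is constant. \fin

A holomorphic function on $D$ thus descends to $D_0$, and local sections of $\pi$ show that the result is holomorphic. This proves 2. in Theorem \ref{main}.

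If $k=0$, then $\pi$ is proper and $D$ is holomorphically convex. If $k>0$, the holomorphic hull of a point is a noncompact fiber of $\pi$, so $D$ is not holomorphically convex.

\section{Cohomology.}

We prove 3. in Theorem \ref{main}. The exhaustion function $\varphi$ has $n-q$ positive Levi eigenvalues at every point. By the theorem of Andreotti and Grauert \cite{AG}, $H^j(D,\mathcal S)=0$ for all $j>q$ and all coherent $\mathcal S$. It remains to prove the following.

\begin{proposition}
$H^q(D,\Omega^q)\ne0$.
\end{proposition}

We use the $L^2$ existence theorem in the form given in \cite[Chapter VIII, Theorem 4.5]{D}. Let $\omega$ be a complete Hermitian metric, $\Lambda$ the adjoint of $\omega\wedge\cdot$, and $V$ a Hermitian holomorphic vector bundle with curvature $\Theta$. The Bochner--Kodaira--Nakano identity contains a torsion operator $T_\omega$ of order zero, which depends only on $\omega$. {\it If $[i\Theta,\Lambda]+T_\omega\ge m>0$ on $V$-valued $(n,j)$-forms, $j\ge1$, then each $\dbar$-closed $L^2$ form $f$ of this type equals $\dbar\beta$ for some $\beta$ with $\|\beta\|^2\le m^{-1}\|f\|^2$.}

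\smallskip
\pf The case $q=0$ is trivial. If $q=n$, then $D$ is compact and $H^n(D,\Omega^n)=\C$. Assume that $0<q<n$.

Choose a complete Hermitian metric $\omega$ and put $\alpha=\omega^q$. We regard $(q,j)$-forms as $(n,j)$-forms with values in $V=\Omega^q\otimes K_D^{-1}$. For the metric on $V$ induced by $\omega$ we have $[i\Theta,\Lambda]+T_\omega\ge-\gamma$, with a continuous function $\gamma\ge0$. Let $\mu$ be the smallest nonzero eigenvalue of $i\partial\dbar\varphi$ with respect to $\omega$. It is positive and continuous, because the rank is constant. Choose a smooth, convex, increasing function $\chi$ such that $w=\chi(\varphi)$ satisfies
$$\min w=0,\qquad \chi'(\varphi)\mu\ge1+\gamma,\qquad \int_D(1+|\dbar\alpha|^2)e^{-w}dV<\infty .$$
On $(n,q+1)$-forms, $[i\partial\dbar w,\Lambda]$ is bounded below by the sum of the $q+1$ smallest eigenvalues of $i\partial\dbar w$, hence by $1+\gamma$. So, for $m\ge1$, the theorem above applies to the metric of $V$ multiplied by $e^{-mw}$. We obtain $(q,q)$-forms $\beta_m$ with
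$$\dbar\beta_m=\dbar\alpha,\qquad \int_D|\beta_m|^2e^{-mw}dV\le\frac1m\int_D|\dbar\alpha|^2e^{-mw}dV .$$

In what follows $c$ and $C$ denote positive constants independent of $m$. Put $I_m=\int_{\{w\le1\}}e^{-mw}dV$. Then $I_m\ge ce^{-m/2}$, and $e^{-mw}\le e^{1-m}e^{-w}$ where $w>1$. Therefore
\begin{equation}\label{conc}
\int_D(1+|\dbar\alpha|^2)e^{-mw}dV\le CI_m .
\end{equation}
Choose a smooth function $\theta\ge0$ with $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$, and put
$$\tau_m=\theta(w)e^{-mw}(i\partial\dbar\varphi)^{n-q}.$$
In a holomorphic foliation chart for $N$, this form involves only the $n-q$ transverse coordinates and has top degree in them. So $\tau_m$ is a closed, smooth $(n-q,n-q)$-form, supported in the fixed compact set $\{w\le2\}$. Since $\alpha\wedge(i\partial\dbar\varphi)^{n-q}$ is a positive volume form,
$$\int_D\alpha\wedge\tau_m\ge cI_m .$$
On the other hand, the Cauchy--Schwarz inequality and (\ref{conc}) give
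$$\Bigl|\int_D\beta_m\wedge\tau_m\Bigr|\le Cm^{-1/2}I_m .$$
For large $m$, the $\dbar$-closed current $\alpha-\beta_m$ thus pairs nontrivially with $\tau_m$, and it cannot be $\dbar$-exact. Since currents compute Dolbeault cohomology, $H^q(D,\Omega^q)\ne0$. \fin

Theorem \ref{main} is now proved.

\section{Complex homogeneous spaces.}

Let $M=G/H$, where $G$ is a connected complex Lie group and $H$ is a closed complex subgroup, not necessarily connected. We write $\g$ and $\h$ for the Lie algebras and $z_0$ for the base point.

Call a closed {\it real} subgroup $L\subset G$ {\it admissible} if its Lie algebra $\fl$ contains $\h$ and the orbit $Lz_0$ is compact and connected. For such a group put
$$\fa=\fl\cap i\fl,\qquad \fj=\fl+i\fl,\qquad M'=G/(L\cap H).$$
The group $L\cap H$ is open in $H$, so $M'\to M$ is a covering. The projection $\varpi:M'\to G/L$ is a smooth fiber bundle with compact connected fibers. The subalgebras $\fa\subset\fl\subset\fj$ contain $\h$ and are stable under ${\rm Ad}\,L$. They define $G$-invariant foliations of $M'$, of which the first and the last are holomorphic.

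\begin{theorem}\label{hom}
\begin{enumerate}
\item Let $D\subset M$ be a pseudoconvex domain containing $z_0$. Then $L=\{g\in G:gF_{z_0}=F_{z_0}\}$ is admissible and $F_{z_0}=Lz_0$. The base $B$ is a domain in $G/L$, and the covering $M'\to M$ maps $\varpi^{-1}(B)$ biholomorphically onto $D$. The leaves, their closures and the fibers of $\pi$ are given by $\fa$, $\fl$ and $\fj$ respectively. In particular $q=\dim_\C\fa/\h$ and $k=\dim_\R\fl/\fa$.
\item Conversely, let $L$ be admissible. Then $Lz_0$ has a basis of neighborhoods consisting of smoothly bounded pseudoconvex domains $D\Subset M$ whose foliation is the one given by $\fa$.
\end{enumerate}
\end{theorem}

\pf To prove 1., write $F=F_{z_0}$. The group $L$ is closed. The elements of $\g$ give global holomorphic vector fields on $D$, so (\ref{move}) yields
\begin{equation}\label{trans}
F_{gz}=gF_z\qquad\hbox{for $z\in D$ and $g$ near $e$.}
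\end{equation}
Let $z\in F$ and $\xi\in\g$ with $\xi(z)\in E_z$. As $E$ is invariant, the real integral curve of $\xi$ through $z$ stays in $F$. By (\ref{trans}), $\exp(s\xi)F=F$ for small real $s$. Hence
$$\fl=\{\xi\in\g:\xi(z)\in E_z\}\qquad\hbox{for every } z\in F .$$
Thus $\fl\supset\h$, and all $L$-orbits in $F$ are open. So $F=Lz_0$ and $L$ is admissible.

By (\ref{trans}) and the connectedness of $D$, each $z\in D$ can be written as $z=gz_0$ with $F_z=gF$. These two conditions determine the coset $g(L\cap H)$, and by (\ref{trans}) it depends continuously on $z$. We obtain a section of the covering $M'\to M$ over $D$, which is necessarily holomorphic. It maps $F_z=gLz_0$ onto the fiber of $\varpi$ over $gL$. Hence its image is the inverse image of a domain in $G/L$, and this domain is identified with $B$. So $E$ is given by $\fl$. By Lemma \ref{span}, $N$ and $P$ are given by $\fa$ and $\fj$.

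To prove 2., let $F'$ be the fiber of $\varpi$ over $eL$. It is compact and is mapped bijectively onto $Lz_0$. So the covering is injective near $F'$, and we may work in $M'$. Let $N'$ be the holomorphic subbundle of $TM'$ given by $\fa$. It is tangent to the fibers of $\varpi$, and it equals $TF'\cap JTF'$ along $F'$.

Take real coordinates $x$ on $G/L$ centered at $eL$, and put $s=|x|^2\circ\varpi$. Since $s$ is constant on the leaves of $N'$, its Levi form is a Hermitian form on $TM'/N'$. Along $F'$ we have $ds=0$, and the Hessian of $s$ is semipositive with null space $TF'$. By (\ref{hess}), $\LL_s$ is positive definite on $TM'/N'$ along $F'$, and hence near $F'$. For small $\varepsilon>0$, therefore, $D=\{s<\varepsilon\}$ is a smoothly bounded domain with the plurisubharmonic exhaustion function $-\log(\varepsilon-s)$.

For this domain $N\subset N'$, because $s\in\PP$. For $\xi\in\fa$ and $g\in G$, the entire curve $t\mapsto g\exp(t\xi)(L\cap H)$ lies in a fiber of $\varpi$, which is compact. Hence $N'\subset N$. \fin

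In \cite[Theorem 6.2]{KLY} the three point property and the spanning property are shown to be sufficient for the Levi problem to have a positive answer in $M$. We can now give the exact condition.

\begin{corollary}
Every locally Stein domain $D\Subset M$ with $D\ne M$ is Stein if and only if $\fl\cap i\fl=\h$ for every admissible group $L$ with $Lz_0\ne M$.
\end{corollary}

\pf Such a domain is pseudoconvex by Proposition \ref{locst}, and after a translation it contains $z_0$. If it is not Stein, then $q>0$, and 1. in Theorem \ref{hom} gives an admissible group with $\fa\ne\h$ and $Lz_0\subset D\ne M$. Conversely, given such a group, 2. yields a locally Stein domain different from $M$ with $q>0$. \fin

If $D$ is all of $G/H$, then $G$ permutes the fibers of $\pi$, which are the common level sets of the holomorphic functions. So $D_0$ is a Stein homogeneous space of $G$, and we recover the theorem of \cite{G2}.

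\section{Complex Lie groups and examples.}

Every connected complex Lie group is pseudoconvex, by a theorem of Kazama \cite{K}. Hence Proposition \ref{locst} applies to all its locally Stein domains, bounded or not. The following extends \cite[Theorem 5.1]{KLY}.

\begin{corollary}
Let $D$ be a locally Stein domain in a connected complex Lie group $G$. Then there is a compact real torus $L=\fl/\Gamma$ in the center of $G$, with $DL=D$, and a holomorphic submersion of $D$ onto a Stein manifold, such that each fiber has only constant holomorphic functions and is biholomorphic to $U/\Gamma$ for a convex, $\fl$-invariant domain $U\subset\fl+i\fl$.
\end{corollary}

\pf We may assume that $e\in D$. By Theorem \ref{hom}, $L=F_e$ is a compact connected subgroup, the closures of the leaves are cosets of $L$, and the subgroup generated by $\exp\fa$ is dense in $L$. For $\xi\in\fa$, the entire function ${\rm Ad}(\exp t\xi)$ is bounded, hence constant. So $L$ is a central torus $\fl/\Gamma$.

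The fiber $S$ of $\pi$ through $z$ is an open subset of $z\exp\fj$, taken with its own manifold structure. The latter is covered by $\fj/\Gamma$. Since $S$ is an $L$-bundle over $\R^k$, its fundamental group is generated by loops in $zL$. These lift to $\fj/\Gamma$, so $S$ lifts to a domain $U/\Gamma\subset\fj/\Gamma$. Here $U$ is a component of the inverse image of $D$ in $\fj$. It is thus locally Stein, and hence Stein. It is invariant under $\fl$, which contains a real form of $\fj$. By Bochner's tube theorem, $U$ is convex. \fin

We end with three examples which mark the limits of Theorem \ref{main}.

\smallskip
{\bf 1.} {\it The algebra $\fl/\fa$ need not be solvable.} The field $\mathbb Q(\sqrt[3]2)$ has one real and one complex place. Let $\Gamma$ be the group of Hamilton quaternions of norm one whose coefficients are integers of this field. By \cite{BH}, $\Gamma$ is a cocompact lattice in $L=SL(2,\C)\times SU(2)$. Its projection to $SL(2,\C)$ is a lattice, so $\Gamma$ is not virtually abelian. Its projection to $SU(2)$ is injective. Since proper closed subgroups of $SU(2)$ are virtually abelian, this projection has dense image.

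Put $G=SL(2,\C)\times SL(2,\C)$ and $M=G/\Gamma$. The function ${\rm tr}(g_2^*g_2)$ of $(g_1,g_2)\in G$ descends to a plurisubharmonic exhaustion function on $M$. The leaves are the orbits of the first factor, and $F_{z_0}=L/\Gamma$. Hence $q=k=3$, and $D_0$ is a point. So $M$ is noncompact and pseudoconvex, with $\OO(M)=\C$. In particular, a pseudoconvex homogeneous space of a semisimple group need not be holomorphically convex, contrary to the statement quoted in \cite[\S3.2]{G1} from \cite[Theorem 7.1]{GMO}. We have made no use of that statement.

\smallskip
{\bf 2.} {\it For $k>0$, the map $\pi$ need not be a holomorphic fiber bundle.} Let ${\bf T}$ be Grauert's torus, the quotient of $\C^2_{z,w}$ by the lattice generated by $(1,0)$, $(0,1)$, $(i,0)$ and $(i\sqrt2,i)$. Put
$$D=\{|{\rm Re}\,z|+|\zeta|^2<1/4\}\subset{\bf T}\times\C_\zeta .$$
This domain is pseudoconvex, its leaves are the images of the $w$-lines, and $\pi=\zeta$. The fibers are the domains $S_a=\{|{\rm Re}\,z|<a\}\subset{\bf T}$, $0<a\le1/4$.

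A biholomorphism $S_a\to S_b$ preserves the leaves. Lifted to the universal coverings, it induces a biholomorphism $f$ between the strips $\{|{\rm Re}\,z|<a\}$ and $\{|{\rm Re}\,z|<b\}$. This map conjugates the group of translations $i(\mathbb Z+\sqrt2\,\mathbb Z)$ to itself. That group is dense in $i\R$, so $f'$ is constant, and $b/a=|f'|\in\mathbb Q(\sqrt2)$. Hence the fibers are not all biholomorphic.

\smallskip
{\bf 3.} {\it The exhaustion function cannot be dispensed with.} The manifold $\C^2\setminus\{0\}$ is homogeneous, and as a covering of a Hopf surface it is a locally Stein domain spread over a compact homogeneous space. It is holomorphically separable but not Stein, so 2. in Theorem \ref{main} fails for it. We have not been able to decide whether a locally Stein domain spread with infinitely many sheets over a complex {\it torus} is always pseudoconvex.

\appendix
\setcounter{section}{1}
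\setcounter{proposition}{0}
\section*{Appendix A}

We construct the exhaustion functions used above. Let $\widetilde\max$ be a regularized maximum. It preserves plurisubharmonicity and smoothness, lies between $\max$ and $\max+1$, and equals $\max$ when its two arguments differ by at least $1$.

Both proofs use the following gluing procedure. Let $\rho\ge0$ be continuous on $D$, and let $w_j$, $j\ge1$, be continuous and plurisubharmonic on $\{\rho<j+2\}$. Put $f_1=w_1$. Suppose that $f_j$ has been defined on $\{\rho<j+2\}$ and that
$$w_{j+1}<f_j-1\ \hbox{ on }\{\rho\le j\},\qquad w_{j+1}>f_j+1\ \hbox{ on }\{j+1\le\rho\le j+\tfrac32\}.\eqno(*)$$
Define $f_{j+1}=\widetilde\max(f_j,w_{j+1})$ on $\{\rho<j+\frac32\}$ and $f_{j+1}=w_{j+1}$ on $\{j+1<\rho<j+3\}$. The sequence $f_j$ is locally stationary. Its limit $f$ is continuous and plurisubharmonic on $D$, it is smooth if the $w_j$ are, and $f\ge w_j$ on $\{\rho\le j+1\}$.

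\begin{proposition}\label{smooth}
A pseudoconvex, infinitesimally homogeneous manifold has a smooth plurisubharmonic exhaustion function.
\end{proposition}

\pf Let $\rho\ge0$ be a continuous plurisubharmonic exhaustion function. By (\ref{avg}) there are smooth plurisubharmonic functions $\rho_j$ near $\{\rho\le j+2\}$ with $|\rho_j-\rho|\le\frac14$. Put $w_j=A_j(\rho_j-j+\frac12)$. Then $w_j\le-A_j/4$ on $\{\rho\le j-1\}$ and $w_j\ge A_j/4$ on $\{j\le\rho<j+2\}$. Choose $A_j\ge4(j+1)$ successively, so large that $(*)$ holds. Then $f\ge\rho$ on $\{\rho\ge1\}$. \fin

A domain $D\subset M$ is {\it locally Stein} if each point of $M$ has a neighborhood whose intersection with $D$ is Stein. This includes the smoothly bounded pseudoconvex domains of \cite{KLY}. The relatively compact case of the next result is due to Hirschowitz \cite{H1}, whose distance function we use.

\begin{proposition}\label{locst}
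Let $D$ be a locally Stein domain in an infinitesimally homogeneous manifold $M$. If $D\Subset M$, or if $M$ is pseudoconvex, then $D$ is pseudoconvex.
\end{proposition}

\pf Fix a complete Riemannian metric on $M$ and put
$$v=-\log\min\{1,{\rm dist}(\cdot,M\setminus D)\}.$$
Given a compact set $K\subset M$, construct $\Phi_t$ on $M$ as in section 2. For a small $\varepsilon>0$ and for $z\in D$ near $K$ put
$$\delta(z)=\sup\{a\le\varepsilon:\ \Phi_t(z)\in D\hbox{ for all }|t|<a\},\qquad u_K=-\log\delta .$$
For a small coordinate ball $V$, the set $\{(t,z):|t|<\varepsilon,\ z\in V,\ \Phi_t(z)\in D\}$ is locally Stein in $\C^{m+n}$, hence pseudoconvex. The number $\delta(z)$ is the distance from $(0,z)$ to its boundary in the $t$-directions. So $u_K$ is plurisubharmonic.

Since $t\mapsto\Phi_t(z)$ is a submersion, a point of $M\setminus D$ reached from $z$ at the parameter $t$ is reached from nearby points at nearby parameters. Hence $\delta$ is also upper semicontinuous, and $u_K$ is continuous. For the same reason there is a constant $C$ such that, for $z\in K$ and $a\le\varepsilon$, the set $\{\Phi_t(z):|t|<a\}$ lies between the balls about $z$ of radii $a/C$ and $Ca$. Thus $u_K-v$ is bounded on $D\cap K$.

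If $D\Subset M$, then $u_{\overline D}$ is the required exhaustion function. Otherwise let $\rho\ge0$ be a continuous plurisubharmonic exhaustion function of $M$. Put $K_j=\{\rho\le j+2\}$ and $w_j=u_{K_j}+A_j(\rho-j+\frac12)$. By induction, $f_j-v$ is bounded on $D\cap\{\rho<j+2\}$. So we can choose the $A_j$ successively in such a way that $(*)$ holds on $D$ and $w_j\ge v+\rho$ on $D\cap\{j\le\rho\le j+1\}$. Then $f-v-\rho$ is bounded below on $D$. Since $v+\rho$ is an exhaustion function of $D$, so is $f$. \fin

\end{document}
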